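\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{conj}[Thm]{Conjecture}
\newtheorem{rem}[Thm]{Remark}

\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title[Resultants of rising factorial polynomials]{Positivity and instability of resultants of rising factorial polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polynomials $P_n(s,z)=\sum_{k=0}^n(s)_kz^{n-k}$ for complex $s$. Grivaux observed numerically that the essential factor of their discriminant has coefficients of one sign. He conjectured, more generally, that the resultant of $P_n(s,z)$ and $P_m(s+a,z)$ is Hurwitz stable in $s$ whenever $n\leq m$ and $a>0$. We prove the assertion about coefficients, in a multivariate form, by writing a cyclic determinant as a sum over rooted trees. We show that the resultants never vanish for real $s\geq0$, and that they are stable when $n=1$. The general conjecture is false: for each fixed $a$ and $m-n$, the number of roots in the right half-plane tends to infinity with $n$. The discriminant itself has a root of real part greater than $n^2/300$ for every $n\geq600$, and this order of growth is optimal.
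\end{abstract}

\maketitle

{\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification}. 30C15, 33C15, 05C05.\\
\emph{Keywords}: Resultants, Hurwitz stability, matrix-tree theorem, functions of positive real part.}}

\section{Introduction}

The rising factorials are $(s)_0=1$ and $(s)_k=s(s+1)\cdots(s+k-1)$. For $n\geq1$, put
\[
P_n(s,z)=\sum_{k=0}^n(s)_k\,z^{n-k}.
\]
Throughout the paper $N=n+1$. Up to the factor $z^n$, this is a section of Euler's divergent series $\sum_k(s)_kz^{-k}$. For $\Rea s>0$ it is also an average of divided differences of a monomial:
\begin{equation}\label{eq:dd}
P_n(s,z)=\frac1{\Gamma(s)}\int_0^\infty\frac{t^N-z^N}{t-z}\,t^{s-1}e^{-t}\dd t.
\end{equation}

Zeros of sections of power series are a classical subject; see Edrei--Saff--Varga \cite{ESV}, and Dilcher--Rubel \cite{DR} for divergent series. The discriminants of the Jacobi and Laguerre polynomials are products of linear factors in the parameters \cite[\S6.71]{Sz}. The discriminant of $P_n$ has no such factorization.

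Grivaux \cite{G} proved that the zeros of $P_n(s,\cdot)$ are simple for real $s>0$, and expressed the discriminant as follows. Given $u_0,\ldots,u_n$, extend the sequence by $u_{i+N}=u_i$, and define
\[
M(u_0,\ldots,u_n)=\det\big(u_iu_{i+1}\cdots u_{i+k-1}\big)_{0\leq i,k\leq n},
\]
\[
\theta_n(s)=M(s,s+1,\ldots,s+n).
\]
Empty products equal $1$. Then \cite[Proposition 3.3]{G} states that
\[
\operatorname{disc}_zP_n(s,z)=\theta_n(s)\prod_{k=1}^{n-1}(s)_k.
\]
For example,
\[
\theta_2(s)=-3s-4,\qquad \theta_3(s)=-16s^3-96s^2-184s-108.
\]
The computations reported in \cite[Section 7]{G} indicate that $(-1)^{n(n-1)/2}\theta_n$ has positive coefficients. Is this true for every $n$?

\begin{Thm}\label{pos}
Let $n\geq1$.\\
$(i)$ The determinant $(-1)^{n(n-1)/2}M(u_0,\ldots,u_n)$ is a polynomial with nonnegative integer coefficients in
\[
u_0,\quad u_1-u_0,\quad\ldots,\quad u_n-u_{n-1}.
\]
$(ii)$ The polynomial $(-1)^{n(n-1)/2}\theta_n(s)$ is a sum of $(n+1)^{n-1}$ products, each consisting of $n(n-1)/2$ factors $s+c$ with $c\in\mathbb Z_{\geq0}$. All its coefficients, in degrees $0$ to $n(n-1)/2$, are positive.
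\end{Thm}

A nonzero polynomial is called \emph{stable} if all its roots have negative real part. The coefficients of a stable real polynomial have one sign. Write
\[
R_{n,m,a}(s)=\operatorname{res}_z\big(P_n(s,z),P_m(s+a,z)\big).
\]
Both polynomials are monic in $z$, so $R_{n,m,a}(s)=0$ exactly when they have a common zero. By \cite[Proposition 7.1]{G},
\begin{equation}\label{eq:restheta}
R_{n,n,1}(s)=(-1)^{n(n-1)/2}\,\theta_n(s)\prod_{k=1}^{n-1}(s+1)_k.
\end{equation}
The following conjecture therefore includes the stability of $\theta_n$.

\begin{conj}[{Grivaux \cite[Conjecture 7.2]{G}}]\label{conj}
For all integers $1\leq n\leq m$ and all $a>0$, the polynomial $R_{n,m,a}$ is stable.
\end{conj}

Even the case $n=1$ is singled out as open in \cite{G}. We prove that case, and we prove the conjecture on the real axis.

\begin{Thm}\label{true}
Let $1\leq n\leq m$ and $a>0$.\\
$(i)$ One has $R_{n,m,a}(s)\neq0$ for every real $s\geq0$.\\
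$(ii)$ The polynomial $R_{1,m,a}(s)=P_m(s+a,-s)$ is stable.
\end{Thm}

What happens off the real axis when $n$ is large? For $b\geq0$, consider the entire function
\[
g_b(\zeta)=\int_0^1\cosh(by)\,e^{\zeta y^2}\dd y.
\]

\begin{Thm}\label{false}
Fix $a>0$ and an integer $j\geq0$, and put $b=\frac12\log(1+j/a)$.\\
$(i)$ The function $g_b$ has infinitely many zeros with positive real part.\\
$(ii)$ For every zero $\zeta_*$ of $g_b$ and all large $n$, there is a root $s_n$ of $R_{n,n+j,a}$ such that
\[
\lim_{n\to\infty}\frac{s_n}{n^2}=\frac1{8\zeta_*}.
\]
Consequently, the number of roots of $R_{n,n+j,a}$ in $\Rea s>0$ tends to infinity with $n$, and the same holds for $\theta_n$.
\end{Thm}

Thus Conjecture \ref{conj} fails for every value of $a$ and every value of $m-n$. For the discriminant we have an explicit statement.

\begin{Thm}\label{eff}
$(i)$ For every $n\geq600$, the polynomial $\theta_n$ has a root with
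\[
\Rea s>\frac{n^2}{300}.
\]
$(ii)$ For every $n\geq2$, all roots of $\theta_n$ satisfy $|s+n/2|<2(n+1)^2$.
\end{Thm}

\begin{rem}
The root in Theorem \ref{eff}, $(i)$, is found near $N^2/(8\zeta_1)-n/2$, where $\zeta_1\approx1.434-5.457i$ is a zero of $g_0$. This point has real part about $0.00563N^2-n/2$. Heuristically, the root enters the right half-plane only near $n=90$, which would explain why experiments in small degree show stability. We do not determine the least $n$ for which $\theta_n$ is unstable.
\end{rem}

\begin{rem}
The function $g_0$ is the error function up to an elementary change of variables. Error functions are well known to govern zeros of sections of power series in the variable $z$; see Newman--Rivlin \cite{NR} and \cite{ESV}. In Theorem \ref{false} they govern the values of the parameter at which two zeros collide.
\end{rem}

\section{Rooted trees and the coefficients of the discriminant}

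This section proves Theorem \ref{pos}. Taking differences in both the rows and the columns turns $M$ into a minor of the Laplacian of a weighted directed graph.

Let $u_0,\ldots,u_n$ be indeterminates, extended with period $N$. Denote by $\mathcal P$ the set of polynomials with nonnegative integer coefficients in $u_0,u_1-u_0,\ldots,u_n-u_{n-1}$. It is closed under sums and products. It contains every $u_i$, and every $u_k-u_i$ with $0\leq i\leq k\leq n$. Put
\[
h_k=u_0u_1\cdots u_{k-1}\qquad(k\geq0),
\]
so that
\begin{equation}\label{eq:hankel}
h_{k+N}=h_Nh_k,\qquad M=\det\Big(\frac{h_{i+k}}{h_i}\Big)_{0\leq i,k\leq n}.
\end{equation}
For $0\leq i,k\leq n$, define
\[
B_{ik}=(u_{i+k}-u_i)(u_{i+k}-u_k)+u_{i+k}(u_{i+k+1}-u_{i+k}),
\qquad
W_{ik}=\frac{h_{i+k}}{h_{k+1}}B_{ik}.
\]
Explicitly,
\begin{equation}\label{eq:W}
W_{0k}=u_{k+1}-u_k,\qquad W_{ik}=u_{k+1}\cdots u_{k+i-1}\,B_{ik}\quad(i\geq1).
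\end{equation}

\begin{lem}\label{weights}
If $0\leq i,k\leq n$ and $i+k\neq n$, then $W_{ik}\in\mathcal P$.
\end{lem}
\begin{pf}
For $i=0$ we have $k<n$, and the claim follows from \eqref{eq:W}. For $i\geq1$ it is enough to show that $B_{ik}\in\mathcal P$. Let $l\in\{0,\ldots,n\}$ be the residue of $i+k$ modulo $N$.

If $i+k<n$, then $\max(i,k)\leq l<n$. If $i+k>n$, then $l=i+k-N<\min(i,k)$. In both cases $(u_l-u_i)(u_l-u_k)\in\mathcal P$. In both cases $l<n$, so $u_l(u_{l+1}-u_l)\in\mathcal P$ as well.
\end{pf}

\begin{lem}\label{minor}
One has $\sum_{k=0}^nW_{ik}=0$ for each $i$, and
\[
M=\det(W_{ik})_{0\leq i,k\leq n-1}.
\]
\end{lem}
\begin{pf}
Put $K_{ik}=h_{i+k}/(h_ih_k)$. By \eqref{eq:hankel}, $K_{ik}$ has period $N$ in each index, and
\[
M=h_1\cdots h_n\det(K_{ik})_{0\leq i,k\leq n}.
\]
With $l=i+k$, the mixed difference of $K$ is
\[
\begin{split}
&K_{i+1,k+1}-K_{i+1,k}-K_{i,k+1}+K_{ik}\\
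&\qquad=\frac{h_l}{h_{i+1}h_{k+1}}\big(u_lu_{l+1}-u_lu_k-u_lu_i+u_iu_k\big)
=\frac{W_{ik}}{h_{i+1}}.
\end{split}
\]
The left side telescopes to zero when summed over a period in $k$. This gives the first assertion.

In $(K_{ik})_{0\leq i,k\leq n}$, replace each row after the first by its difference with the preceding row. Then do the same with the columns. The determinant is unchanged. Since $K_{0k}=1$, the first row becomes $(1,0,\ldots,0)$, and the complementary block is $(W_{ik}/h_{i+1})_{0\leq i,k\leq n-1}$. Multiplication by $h_1\cdots h_n$ gives the second assertion.
\end{pf}

Let $\mathcal F_n$ be the set of maps $f:\{0,\ldots,n-1\}\to\{0,\ldots,n\}$ under whose iteration every point reaches $n$. These are the trees on $\{0,\ldots,n\}$ directed towards the root $n$. By Cayley's formula, $|\mathcal F_n|=(n+1)^{n-1}$.

We use Tutte's directed matrix-tree theorem \cite{T} in the following form. If the array $(w_{ij})$, with $0\leq i<n$ and $0\leq j\leq n$, has zero row sums, then
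\begin{equation}\label{eq:tutte}
\det(-w_{ij})_{0\leq i,j\leq n-1}=\sum_{f\in\mathcal F_n}\prod_{i=0}^{n-1}w_{i,f(i)}.
\end{equation}

\begin{prop}\label{tree}
For every $n\geq1$,
\[
(-1)^{n(n-1)/2}M(u_0,\ldots,u_n)=\sum_{f\in\mathcal F_n}\prod_{i=0}^{n-1}W_{i,\,n-f(i)}.
\]
\end{prop}
\begin{pf}
Put $w_{ij}=W_{i,n-j}$, and let $C_j$ be the column $(w_{ij})_{0\leq i<n}$. By Lemma \ref{minor}, we have $C_0+\cdots+C_n=0$ and $M=\det(C_n,\ldots,C_1)$. Hence
\[
\begin{split}
(-1)^{n(n-1)/2}M&=\det(C_1,\ldots,C_n)=\det(C_1,\ldots,C_{n-1},-C_0)\\
&=\det(-C_0,\ldots,-C_{n-1}).
\end{split}
\]
Now apply \eqref{eq:tutte}.
\end{pf}

We deduce Theorem \ref{pos}. A map $f\in\mathcal F_n$ has no fixed point, so Lemma \ref{weights} applies to every factor in Proposition \ref{tree}. This proves $(i)$.

For $(ii)$, take $u_i=s+i$ for $0\leq i\leq n$. Let $i+k\neq n$, and let $l$ be the residue of $i+k$ as above. Then
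\[
B_{ik}=s+l+(l-i)(l-k),\qquad (l-i)(l-k)\geq0.
\]
By \eqref{eq:W}, $W_{ik}$ is a product of exactly $i$ factors $s+c$ with $c\in\mathbb Z_{\geq0}$; for $i=0$ it equals $1$. Each tree therefore contributes a product of $n(n-1)/2$ such factors. The tree $f\equiv n$ contributes $\prod_{i=0}^{n-1}(s+1)_i$, and all coefficients of this product are positive. Theorem \ref{pos} follows.

\section{Resultants at real parameters}

This section proves Theorem \ref{true}, $(i)$. Fix $z=re^{i\varphi}$ with $r>0$ and $0<\varphi<2\pi$. For real $x>0$, define
\[
J(x)=\int_0^\infty\frac{t^{x-1}e^{-t}}{t-z}\dd t,\qquad L(x)=r^{-2x}|J(x)|^2.
\]

\begin{lem}\label{convex}
The function $L$ is strictly convex on $(0,\infty)$.
\end{lem}
\begin{pf}
Write $|J(x)|^2$ as an absolutely convergent double integral in $t,t'$, and substitute $t=re^{\tau+y}$, $t'=re^{\tau-y}$. Then
\[
\frac{\dd t\dd t'}{tt'}=2\dd\tau\dd y,\qquad
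(t-z)(t'-\bar z)=2r^2e^{\tau}\big(\cosh\tau-\cosh(y-i\varphi)\big).
\]
Taking real parts gives
\[
L(x)=\frac1{r^2}\int_{\mathbb R}e^{(2x-1)\tau}I(\tau)\dd\tau,\qquad
I(\tau)=\int_{\mathbb R}e^{-2re^\tau\cosh y}\,k_\tau(y)\dd y,
\]
where
\[
k_\tau(y)=\Rea\frac1{\cosh\tau-\cosh(y-i\varphi)}.
\]
It suffices to prove that $I(\tau)>0$ for every $\tau$.

The function $w\mapsto(\cosh\tau-\cosh w)^{-1}$ is holomorphic for $-2\pi<\operatorname{Im}w<0$, and it decays exponentially as $\Rea w\to\pm\infty$. Moving the line of integration to $\operatorname{Im}w=-\pi$ yields
\[
\int_{\mathbb R}k_\tau(y)\dd y=\int_{\mathbb R}\frac{\dd y}{\cosh\tau+\cosh y}>0.
\]
The sign of $k_\tau(y)$ is the sign of $\cosh\tau-\cos\varphi\cosh y$. If $\cos\varphi\leq0$, then $k_\tau>0$ and so $I(\tau)>0$. Otherwise there is $y_0>0$ such that $k_\tau$ is positive for $|y|<y_0$ and negative for $|y|>y_0$. The weight $e^{-2re^\tau\cosh y}$ decreases with $|y|$, and therefore
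\[
I(\tau)\geq e^{-2re^\tau\cosh y_0}\int_{\mathbb R}k_\tau(y)\dd y>0.
\]
\end{pf}

Suppose that $P_n(s,z)=P_m(s+a,z)=0$ with $s\geq0$. If $s=0$, the first equation forces $z=0$, whereas $P_m(a,0)=(a)_m\neq0$. So $s>0$. The coefficients of $P_n(s,\cdot)$ are then positive, and $z\notin[0,\infty)$. By \eqref{eq:dd},
\[
\Gamma(s)P_n(s,z)=J(s+n+1)-z^{n+1}J(s).
\]
The two equations thus imply
\[
L(s)=L(s+n+1),\qquad L(s+a)=L(s+a+m+1).
\]
The first divided difference of a strictly convex function is strictly increasing in each node. Since $s<s+a$ and $s+n+1<s+a+m+1$, it cannot vanish at both pairs of nodes. This contradiction proves Theorem \ref{true}, $(i)$.

\section{Stability in the case $n=1$}

Here we prove Theorem \ref{true}, $(ii)$. We write $P_m(s+a,-s)$ as a difference of two remainders, and compare their moduli by two inequalities for real parts. For $c>0$ and $\Rea s>0$, define
\[
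\Phi_c(s)=s\int_0^\infty e^{-st}(1+t)^{-s-c}\dd t.
\]
Integration by parts gives the usual recurrence of the incomplete gamma function,
\begin{equation}\label{eq:rec}
\Phi_c(s)=1-\frac{s+c}{s}\,\Phi_{c+1}(s).
\end{equation}
The first inequality below rests on P\'olya's argument for cosine transforms of convex functions \cite{P}. The second comes from integrals of $1\pm e^{-sx}$ against positive densities. Li \cite[Section 5]{Li} uses integrals of this kind to separate interpolated multiple harmonic sums.

\begin{lem}\label{half}
Each $\Phi_c$ extends continuously to $\Rea s\geq0$. On this closed half-plane:\\
$(i)$ $\Rea\Phi_c(s)<1/2$ if $c\geq2$;\\
$(ii)$ $\Rea\big(s\Phi_c(s)\big)>-c/2$ if $c>0$.
\end{lem}
\begin{pf}
Substitute $x=t+\log(1+t)$, and regard
\[
v=1+t,\qquad p=\frac1{1+v}
\]
as functions of $x\in[0,\infty)$. Then $v$ increases from $1$ to $\infty$, $p$ decreases from $1/2$ to $0$, and
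\[
v'=vp=1-p,\qquad p'=-p^2(1-p).
\]
We obtain $\Phi_c(s)=s\int_0^\infty e^{-sx}v^{-c}(1-p)\dd x$. One integration by parts gives
\begin{equation}\label{eq:lap}
\Phi_c(s)=\frac12-\int_0^\infty e^{-sx}\psi(x)\dd x,\qquad \psi=v^{1-c}p^2(c-p).
\end{equation}
Since $\psi(x)=O(x^{-1-c})$ at infinity, this formula provides the continuous extension.

$(i)$ Differentiation gives
\[
-\psi'=v^{1-c}q(p),\qquad q(p)=(c^2+c)p^3-(3c+2)p^4+3p^5.
\]
For $0<p\leq1/2$ and $c\geq2$,
\[
q'(p)=p^2\big(3c^2+3c-4(3c+2)p+15p^2\big)\geq p^2(3c^2-3c-4)>0.
\]
Hence both $\psi$ and $-\psi'$ are positive and decrease strictly to $0$.

Write $s=\alpha+iy$ with $\alpha\geq0$, and put $\chi(x)=e^{-\alpha x}\psi(x)$. The function $-\chi'=e^{-\alpha x}(\alpha\psi-\psi')$ also decreases strictly to $0$. For $y\neq0$,
\[
\int_0^\infty\chi(x)\cos(yx)\dd x=\frac1{|y|}\int_0^\infty\big(-\chi'(x)\big)\sin(|y|x)\dd x>0,
\]
because every full period of the sine contributes a positive amount. For $y=0$ the integral on the left is positive too. Now $(i)$ follows from \eqref{eq:lap}.

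$(ii)$ Write $\psi=cA-B$, where
\[
A=v^{-c}p(1-p),\qquad B=pA.
\]
Since $p\leq1/2$, both $A$ and $B$ decrease strictly to $0$, and $A(0)=1/4$. Therefore
\[
s\int_0^\infty e^{-sx}A\dd x=\int_0^\infty(1-e^{-sx})|A'|\dd x,\qquad \int_0^\infty|A'|\dd x=\frac14.
\]
The first identity holds for $B$ as well. Substitution in \eqref{eq:lap} gives
\[
s\Phi_c(s)+\frac c2=\frac s2+c\int_0^\infty(1+e^{-sx})|A'|\dd x+\int_0^\infty(1-e^{-sx})|B'|\dd x.
\]
All three terms have nonnegative real part. The middle term has positive real part, because $\Rea(1+e^{-sx})>0$ for almost every $x$.
\end{pf}

We turn to Theorem \ref{true}, $(ii)$. The point $s=0$ is covered by part $(i)$ of that theorem, so let $\Rea s\geq0$ and $s\neq0$. Put
\[
t_k=\frac{(s+a)_k}{(-s)^k}\neq0,\qquad \rho_k=t_k\Phi_{a+k}(s).
\]
The recurrence \eqref{eq:rec} remains valid at such $s$ by continuity, and it says that $\rho_k-\rho_{k+1}=t_k$. Hence
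\[
(-s)^{-m}P_m(s+a,-s)=\rho_0-\rho_{m+1}.
\]
Since $t_0+t_1=-a/s$, we have $s\rho_2=s\Phi_a(s)+a$. By Lemma \ref{half}, $(ii)$,
\[
|s\rho_2|^2-|s\rho_0|^2=a^2+2a\Rea\big(s\Phi_a(s)\big)>0.
\]
For $k\geq2$ we use $\rho_{k+1}=t_k(\Phi_{a+k}(s)-1)$ and Lemma \ref{half}, $(i)$:
\[
|\rho_{k+1}|^2-|\rho_k|^2=|t_k|^2\big(1-2\Rea\Phi_{a+k}(s)\big)>0.
\]
As $m\geq1$, it follows that $|\rho_{m+1}|\geq|\rho_2|>|\rho_0|$. Thus $P_m(s+a,-s)\neq0$, and the proof of Theorem \ref{true} is complete.

\section{Roots in the right half-plane}

This section proves Theorem \ref{false}. We first locate the zeros of $g_b$, and then show that $g_b$ appears when $s$ has size $n^2$.

\begin{lem}\label{zeros}
For every $b\geq0$, the function $g_b$ has infinitely many zeros. Only finitely many of them lie in $\Rea\zeta\leq0$.
\end{lem}
\begin{pf}
Put $\kappa(y)=(\cosh(by)-1)/y$. This function is smooth and nondecreasing on $[0,1]$, with $\kappa(0)=0$. For $\Rea\zeta<0$, the Gaussian integral gives
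\[
g_b(\zeta)=\frac12\sqrt{\frac{\pi}{-\zeta}}-\int_1^\infty\frac1y\cdot ye^{\zeta y^2}\dd y+\int_0^1\kappa(y)\cdot ye^{\zeta y^2}\dd y.
\]
Integrate by parts, using the primitive $e^{\zeta y^2}/(2\zeta)$ of $ye^{\zeta y^2}$. The two integrals are bounded in modulus by $1/|\zeta|$ and $\kappa(1)/|\zeta|$ respectively. By continuity,
\begin{equation}\label{eq:asym}
\left|g_b(\zeta)-\frac12\sqrt{\frac{\pi}{-\zeta}}\right|\leq\frac{\cosh b}{|\zeta|}\qquad(\Rea\zeta\leq0,\ \zeta\neq0).
\end{equation}
So the zeros in the closed left half-plane form a bounded set, which must be finite.

The function $g_b$ is entire of exponential type. If it had finitely many zeros, Hadamard's theorem would give $g_b(\zeta)=Q(\zeta)e^{\gamma\zeta}$ with a polynomial $Q$. The modulus of such a function cannot be asymptotic to a positive multiple of $|\zeta|^{-1/2}$ along the negative real axis. This contradicts \eqref{eq:asym}.
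\end{pf}

Fix $a$ and $j$ as in Theorem \ref{false}. For complex $\zeta\neq0$ and $\nu$, put
\begin{equation}\label{eq:scale}
s=\frac{N^2}{8\zeta},\qquad z=s\exp\Big(\frac{4\zeta-\nu}N\Big).
\end{equation}
Define the holomorphic functions
\[
\begin{split}
F_N(\zeta,\nu)&=\frac1N\,z^{-n}P_n(s,z),\\
G_N(\zeta,\nu)&=z^{-n-j}P_{n+j}(s+a,z)-z^{-n}P_n(s,z)+a(\nu-4\zeta)F_N(\zeta,\nu).
\end{split}
\]
If $F_N$ and $G_N$ both vanish at $(\zeta,\nu)$, then $R_{n,n+j,a}(s)=0$.

\begin{lem}\label{limit}
Let $\phi(x)=\exp\big(\nu x-4\zeta x(1-x)\big)$. As $N\to\infty$,
\[
F_N(\zeta,\nu)\longrightarrow F(\zeta,\nu):=\int_0^1\phi(x)\dd x,\qquad
G_N(\zeta,\nu)\longrightarrow(a+j)e^\nu-a,
\]
uniformly on compact sets.
\end{lem}
\begin{pf}
The following estimates are uniform on compact sets and for $0\leq k\leq n+j$. Taking logarithms of the products gives
\[
\frac{(s)_k}{z^k}=e^{(\nu-4\zeta)k/N}\prod_{l=0}^{k-1}\Big(1+\frac{8\zeta l}{N^2}\Big)=\phi\Big(\frac kN\Big)+O(N^{-1}),
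\]
\[
\frac{(s+a)_k}{(s)_k}=\prod_{l=0}^{k-1}\Big(1+\frac a{s+l}\Big)=1+\frac{8a\zeta k}{N^2}+O(N^{-2}).
\]
By the first estimate, $F_N$ differs by $O(N^{-1})$ from a Riemann sum for $F$. By both estimates,
\[
\begin{split}
z^{-n-j}P_{n+j}(s+a,z)-z^{-n}P_n(s,z)
&=\sum_{k=0}^n\frac{(s+a)_k-(s)_k}{z^k}+\sum_{k=n+1}^{n+j}\frac{(s+a)_k}{z^k}\\
&\longrightarrow8a\zeta\int_0^1x\phi(x)\dd x+je^\nu.
\end{split}
\]
Finally, integrating $\phi'=(\nu-4\zeta+8\zeta x)\phi$ over $[0,1]$ gives
\[
8\zeta\int_0^1x\phi(x)\dd x+(\nu-4\zeta)F=e^\nu-1.
\]
This identifies the limit of $G_N$.
\end{pf}

We can now finish the proof of Theorem \ref{false}. Part $(i)$ is contained in Lemma \ref{zeros}.

For $(ii)$, note that $\zeta_*\neq0$, since $g_b(0)>0$. Let $D$ be a disc centred at $\zeta_*$ whose closure avoids $0$. The function $(a+j)e^\nu-a$ has exactly one zero in $|\nu+2b|\leq1$, namely the simple zero $\nu=-2b$. By Lemma \ref{limit} and Rouch\'e's theorem, for large $N$ and every $\zeta\in D$, the function $G_N(\zeta,\cdot)$ has exactly one zero $\nu_N(\zeta)$ in that disc, and this zero is simple. The implicit function theorem shows that $\nu_N$ is holomorphic on $D$. Applying Rouch\'e's theorem to smaller discs shows that $\nu_N\to-2b$ uniformly on $D$.

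It follows that, uniformly on $D$,
\[
F_N\big(\zeta,\nu_N(\zeta)\big)\longrightarrow F(\zeta,-2b)=e^{-b-\zeta}g_b(\zeta).
\]
The last equality comes from the substitution $x=(1+y)/2$. By Hurwitz's theorem, the left side has zeros $\zeta^{(N)}\to\zeta_*$. Then $s_n=N^2/(8\zeta^{(N)})$ is a root of $R_{n,n+j,a}$, which proves $(ii)$.

If $\Rea\zeta_*>0$, then $\Rea s_n>0$ for large $n$. Distinct zeros $\zeta_*$ give distinct limits of $s_n/n^2$. Hence the number of roots in the right half-plane tends to infinity. The statement for $\theta_n$ follows from \eqref{eq:restheta}.

\section{Explicit bounds for the roots of the discriminant}

It remains to prove Theorem \ref{eff}. The next criterion is contained in \cite[Proposition 3.3]{G}; we include a short proof.

\begin{lem}\label{crit}
Suppose that $(s)_N\neq0$. Then $\theta_n(s)=0$ if and only if $P_n(s,z)=0$ for some $z$ with $z^N=(s)_N$.
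\end{lem}
\begin{pf}
Take $u_i=s+i$ for $0\leq i\leq n$ in \eqref{eq:hankel}. If $z^N=(s)_N=h_N$, the sequence $h_kz^{-k}$ has period $N$. Hence
\[
\sum_{k=0}^nh_{i+k}z^{-k}=z^i\cdot z^{-n}P_n(s,z)\qquad(0\leq i\leq n).
\]
As $z$ runs through the $N$ distinct roots of $z^N=(s)_N$, the vectors $(z^{-k})_k$ form a basis of $\mathbb C^N$, and so do the vectors $(z^i)_i$. The matrix $(h_{i+k})$ is therefore singular exactly when one of the values $P_n(s,z)$ vanishes.
\end{pf}

We centre the parameter by writing
\[
\sigma=s+\frac n2,\qquad \eta=\frac N{2|\sigma|},
\]
and we assume that $\eta<1$. For $0\leq l\leq n$, put
\[
y_l=\frac{l-n/2}{\sigma},\qquad o_l=\operatorname{artanh}y_l,\qquad e_l=\frac12\log(1-y_l^2),
\]
with principal branches. Then $|y_l|<\eta$, $y_{n-l}=-y_l$, and $s+l=\sigma\exp(o_l+e_l)$. Let $\mu$ be the mean of $e_0,\ldots,e_n$. Since $\sum_lo_l=0$, the number
\[
z=\sigma\exp(\mu)
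\]
satisfies $z^N=(s)_N$. For $0\leq k\leq N$ we have
\[
T_k:=\frac{(s)_k}{z^k}=\exp(O_k+E_k),\qquad
O_k=\sum_{l<k}o_l,\qquad E_k=\sum_{l<k}(e_l-\mu).
\]
In particular, $T_0=T_N=1$. Lemma \ref{crit} now reads
\begin{equation}\label{eq:crit}
\theta_n(s)=0\quad\Longleftrightarrow\quad\sum_{k=0}^n\omega^kT_k=0\ \text{ for some $\omega$ with $\omega^N=1$}.
\end{equation}

\begin{lem}\label{err}
For $0\leq k\leq N$, one has $O_{N-k}=O_k$, $E_{N-k}=-E_k$, and
\[
\Big|O_k+\frac{k(N-k)}{2\sigma}\Big|\leq\frac{N\eta^3}{24(1-\eta^2)},\qquad
|E_k|\leq\frac{N\eta^2}{12(1-\eta^2)}.
\]
\end{lem}
\begin{pf}
The symmetries follow from $o_{n-l}=-o_l$ and $e_{n-l}=e_l$. We may thus assume that $k\leq N/2$, so that the ranges $l<k$ and $l>n-k$ are disjoint. The power series give
\[
|o_l-y_l|\leq\frac{|y_l|^3}{3(1-\eta^2)},\qquad |e_l|\leq\frac{|y_l|^2}{2(1-\eta^2)}.
\]
For $d=2,3$, convexity of $|t|^d$ gives
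\[
\sum_{l=0}^n|y_l|^d\leq\frac1{|\sigma|^d}\int_{-N/2}^{N/2}|t|^d\dd t=\frac{N\eta^d}{d+1}.
\]
The indices $l<k$ contribute at most half of this sum, and $\sum_{l<k}y_l=-k(N-k)/(2\sigma)$. This proves the first bound.

Let $\delta_l=1$ if $l<k$ or $l>n-k$, and $\delta_l=0$ otherwise. Then
\[
E_k=\frac12\sum_{l=0}^n\Big(\delta_l-\frac{2k}N\Big)e_l.
\]
Hence $|E_k|\leq\frac12\sum_l|e_l|$, which proves the second bound.
\end{pf}

\noindent{\bf Proof of Theorem \ref{eff}, $(i)$:}
The error function has the zero
\[
w_1=1.45061\ldots+1.88094\ldots i;
\]
see \cite[Table 7.13.1]{DLMF}. Since $g_0(-w^2)=\sqrt\pi\operatorname{erf}(w)/(2w)$, the number $\zeta_1=-w_1^2$ is a zero of
\[
H(\zeta)=\int_0^1e^{-4\zeta x(1-x)}\dd x=e^{-\zeta}g_0(\zeta).
\]
The only numerical facts we need are $\Rea\zeta_1>1.43$ and $|\zeta_1|<5.65$. Let $D$ be the closed disc $|\zeta-\zeta_1|\leq0.15$. On $D$ we have $\Rea\zeta>1.28$ and $|\zeta|<5.8$.

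The identity $2\zeta g_0'(\zeta)+g_0(\zeta)=e^\zeta$ gives $H'(\zeta_1)=1/(2\zeta_1)$. Also, on $D$,
\[
|H''(\zeta)|\leq\int_0^116x^2(1-x)^2\dd x=\frac8{15}.
\]
By Taylor's formula,
\begin{equation}\label{eq:lower}
|H(\zeta)|\geq\frac{0.15}{11.3}-\frac4{15}(0.15)^2>0.007\qquad(\zeta\in\partial D).
\end{equation}

Let $n\geq600$. For $\zeta\in D$ take $\sigma=N^2/(8\zeta)$, so that $\eta\leq24/N<0.04$. The function
\[
H_N(\zeta)=\frac1N\sum_{k=0}^nT_k=\frac1N\sum_{k=0}^n\exp(O_k)\cosh E_k
\]
is holomorphic near $D$. The second expression follows by pairing $k$ with $N-k$. With $x_k=k/N$, Lemma \ref{err} gives
\[
|O_k+4\zeta x_k(1-x_k)|\leq\frac{577}{N^2},\qquad |E_k|\leq\frac{49}N.
\]
Put $\phi(x)=e^{-4\zeta x(1-x)}$, so that $|\phi|\leq1$ on $[0,1]$. The inequality $|e^X\cosh Y-1|\leq e^{|X|+|Y|^2/2}-1$ yields
\[
|\exp(O_k)\cosh E_k-\phi(x_k)|\leq e^{1778/N^2}-1<\frac{1800}{N^2}.
\]
Moreover, $\phi(0)=\phi(1)$ and $|\phi''|\leq16|\zeta|^2+8|\zeta|\leq624$. The error bound for the trapezoidal rule therefore gives
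\[
\Big|\frac1N\sum_{k=0}^n\phi(x_k)-H(\zeta)\Big|\leq\frac{52}{N^2}.
\]
Altogether, $|H_N-H|<1852/N^2<0.006$ on $D$.

By \eqref{eq:lower} and Rouch\'e's theorem, $H_N$ has a zero $\zeta\in D$. By \eqref{eq:crit} with $\omega=1$, the number $s=N^2/(8\zeta)-n/2$ is a root of $\theta_n$. Its real part satisfies
\[
\Rea s=\frac{N^2\Rea\zeta}{8|\zeta|^2}-\frac n2
>N^2\Big(\frac{1.28}{8\cdot5.8^2}-\frac1{1200}\Big)>\frac{n^2}{300}.
\]
\hfill$\Box$\medskip

\noindent{\bf Proof of Theorem \ref{eff}, $(ii)$:}
Suppose that $n\geq2$ and $|\sigma|\geq2N^2$. Then $\eta\leq1/(4N)\leq1/12$. For $0\leq l\leq n$, write
\[
r_l=\frac{s+l}z=\exp(\lambda_l),\qquad \lambda_l=o_l+e_l-\mu.
\]
We have
\[
|\lambda_l|\leq\frac{\eta+\eta^2}{1-\eta^2}\leq1.1\,\eta,\qquad \sum_{l=0}^n\lambda_l=0.
\]
Every partial sum of the $\lambda_l$ thus has modulus at most $0.55N\eta<0.14$. Consequently
\[
|T_k-1|<0.16,\qquad |r_l-1|\leq1.2\,\eta,\qquad |z|\leq1.01|\sigma|.
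\]
The first bound shows that $\sum_{k=0}^nT_k\neq0$.

For $1\leq k\leq n$, the relation $r_k=r_{k-1}+1/z$ gives
\[
z(T_{k+1}-2T_k+T_{k-1})=T_k+z(r_{k-1}-1)^2T_{k-1}=:1+\varepsilon_k.
\]
Since $|\sigma|\eta^2=N\eta/2\leq1/8$, we have
\[
|\varepsilon_k|\leq0.16+\frac{1.01\cdot1.44\cdot1.16}8<\frac12.
\]
Let $\omega^N=1$ and $\omega\neq1$, and extend $T_k$ with period $N$. The second differences of $T_k$ sum to zero over a period. Summation by parts therefore yields
\[
\begin{split}
z(2-\omega-\omega^{-1})\sum_{k=0}^n\omega^kT_k
&=\sum_{k=1}^n(1-\omega^k)(1+\varepsilon_k)\\
&=N+\sum_{k=1}^n(1-\omega^k)\varepsilon_k.
\end{split}
\]
The last sum has modulus at most $n<N$, so the right side is not zero. By \eqref{eq:crit}, $\theta_n(s)\neq0$.
\hfill$\Box$

\end{document}
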